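\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fN}{\mathfrak{N}}

\title{A strong cardinal from derived models, without mice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Wilson, Sargsyan showed that if the derived model satisfies $AD^++\theta_0<\Theta$ at a stationary class of limits of Woodin cardinals, then some inner model has a proper class of Woodin cardinals and a strong cardinal. His proof translates a hod mouse into an ordinary mouse. We give a proof that uses no mice and no fine structure. Our model is a version of $\HOD$ in a L\'evy collapse. Its Woodin cardinals come from determinacy, and its extenders are read off from universally Baire sets.
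\end{abstract}

By a theorem of Woodin, the large cardinal counterpart of $AD^++\theta_0<\Theta$ is a cardinal that is strong past infinitely many Woodin cardinals. In Section 15 of \cite{DMATM}, Steel obtained such a cardinal by turning an iteration strategy into extenders. Sargsyan \cite{Sar} made this translation local and used it to answer Wilson's question (Question \ref{question} below), which asks for a proper class of Woodin cardinals as well. His argument draws on the theory of hod mice, mouse capturing, the computation of $\HOD$ as a mouse, the universality of background constructions and, in one case, an unpublished theorem of Steel.

We prove the same theorem with none of these. Collapse the Woodin cardinals $\omega$ at a time, and remember only the resulting sets of reals and a pointclass $\Gamma$ of universally Baire sets. We call this a \emph{tower}. Genericity iterations show that the first level of a tower with a given property has the same theory no matter where the tower is built. This one lemma has two uses. First, it gives determinacy, and hence Woodin cardinals in the $\HOD$ of the tower. Second, it controls a sequence $a$ that we build along the tower by a least counterexample rule. Either the length $\kappa$ of $a$ becomes strong in $\HOD_a$, or we meet a subset of $\kappa$ whose initial segments cannot be computed from those of $a$ by a set in $\Gamma$. But the lemma computes the first such subset by a function that is ordinal definable in the derived model, and $\theta_0<\Theta$ lets us put all such functions into $\Gamma$.

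\medskip
\noindent\textbf{Earlier work.} The idea that universally Baire information determines the missing extenders comes from \cite{DMATM} and \cite{Sar}. Our use of realizable genericity iterations follows Steel \cite{STF}. Long sequences of derived model reals appear in the work of Trang and Woodin \cite{Trang} and of Gappo and M\"uller \cite{GM}. Proving determinacy by showing that a least counterexample is universally Baire is Woodin's method (see \cite{DMT}). The least counterexample rule is modelled on Laver's \cite{Laver}, and our notion of a typical word on the repeat points of Radin forcing \cite{Radin}. The model we obtain is not a premouse, and we do not reprove the translation theorem that \cite{Sar} uses as a tool.

\section{Saturated pointclasses}

We identify a subset of $\HC$ with the set of reals coding its members, so that it may be universally Baire (uB) or have a scale. A uB set and its canonical extensions to generic extensions are denoted by the same letter. By Replacement, there is an $\eta$ such that every ${<}\eta$-uB set is uB. We use four standard results.

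\begin{fact}[Martin, Steel, Woodin; see \cite{DMT,Larson}]\label{ub}
Let $\lambda$ be a limit of Woodin cardinals and let $A$ be ${<}\lambda$-uB. Then $A$ is determined, $A$ has a scale whose norm relations are ${<}\lambda$-uB, and every set definable over $(\HC,\in,A)$ is ${<}\lambda$-uB. If $G\subseteq\Col(\omega,{<}\lambda)$ is generic and $\HC^*=\bigcup_{\nu<\lambda}\HC^{V[G\rest\nu]}$, then $(\HC,\in,A)\prec(\HC^*,\in,A)$.
\end{fact}

The next fact combines Neeman's genericity iteration \cite[Section 7]{Neeman} with the existence of realizable branches \cite{MS}, as in \cite{STF}.

\begin{fact}\label{absorb}
Let $\theta$ be inaccessible, $N$ countable and transitive, and $\pi:N\to V_\theta$ elementary. Let $\delta$ be Woodin in $N$, let $\nu<\delta$, let $g\subseteq\Col(\omega,{<}\nu)$ be $N$-generic, and let $z\in\R$. Then there are a countable transitive $N^*$, an elementary $i:N\to N^*$ with critical point above $\nu$, an elementary $\pi^*:N^*\to V_\theta$ with $\pi^*\circ i=\pi$, and an $N^*[g]$-generic $h\subseteq\Col(\omega,i(\delta))$ with $z\in N^*[g][h]$.
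\end{fact}

\begin{fact}[Woodin; see {\cite[Section 5]{KW}}]\label{hod}
Assume $ZF+DC+AD$ and let $X$ be a set of ordinals. The supremum $\Theta_X$ of the ordinals onto which there is an $OD_X$ surjection from $\R$ is Woodin in $\HOD_X$.
\end{fact}

\begin{fact}[Bukovsk\'y \cite{Buk}]\label{cover}
Let $W$ be an inner model of $ZFC$ and $\mu$ a regular cardinal. Suppose that for every function $f$ from an ordinal into $\Ord$ there is $F\in W$ with $f(\xi)\in F(\xi)$ and $|F(\xi)|<\mu$ for all $\xi$. Then $V$ is a set generic extension of $W$.
\end{fact}

Throughout this section we assume that there is a proper class of Woodin cardinals.

\begin{definition}
A family $\Gamma$ of uB subsets of $\HC$ is a \emph{closed pointclass} if the following hold.
\begin{enumerate}
\item If $C_1,\dots,C_n\in\Gamma$, then every set definable with parameters over $(\HC,\in,C_1,\dots,C_n)$ is in $\Gamma$.
\item Every member of $\Gamma$ has a scale whose norm relations are in $\Gamma$.
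\item $\Gamma$ has an \emph{enumeration}. This is a set $B\subseteq\R\times\HC$ such that $\Gamma=\{B_x:x\in\R\}$ and $\{(x,u)\in B:x(0)=n\}\in\Gamma$ for each $n$.
\end{enumerate}
It is \emph{saturated} if for every closed $\Delta\supseteq\Gamma$, each subset of $\HC$ that is definable without parameters in the two-sorted structure $(\HC,\Delta;\in,\Gamma)$ belongs to $\Gamma$.
\end{definition}

Every uB set $A_0$ lies in a closed pointclass. Indeed, let $A_{n+1}$ code the satisfaction relation of $(\HC,\in,A_n)$ together with a uB scale on it, and take the sets definable with parameters over some $(\HC,\in,A_n)$.

If $B$ enumerates $\Gamma$, then $B$ and its complement are countable unions of members of $\Gamma$, so $B$ is uB. Any $\omega$-sequence of members of $\Gamma$ is definable over $(\HC,\in,B)$ from a real. Hence so is any other enumeration of $\Gamma$, and so are scales on $B$ and on its complement.

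This section is devoted to the proof of the next theorem.

\begin{theorem}\label{main}
Assume $CH$ and let $\Gamma$ be a saturated closed pointclass. Then there is an inner model $M\subseteq\HOD_\Gamma$ of $ZFC$, definable from $\Gamma$ and ordinals, with a proper class of Woodin cardinals and a strong cardinal.
\end{theorem}

Fix a closed pointclass $\Gamma$ and an enumeration $B$. Saturation and $CH$ are not used until Section \ref{certified}.

\subsection{Towers}

Fix an ordinal $\eta$, the \emph{base}. Let $\nu_0=\eta$, let $\nu_{\iota+1}=\delta+1$ where $\delta$ is the least Woodin cardinal above $\nu_\iota$, and take suprema at limits. Put $\lambda_\beta=\nu_{\omega\cdot\beta}$. Let $G\subseteq\Col(\omega,{<}\Ord)$ be generic. We only use set sized pieces of $G$ at a time, so the class forcing is just notation. Define
\[
H_\beta=\bigcup_{\nu<\lambda_{\beta+1}}\HC^{V[G\rest\nu]},\qquad
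H_{<\alpha}=\bigcup_{\beta<\alpha}H_\beta,\qquad
\Gamma_{\beta,\gamma}=\{B_x\cap H_\gamma:x\in\R\cap H_\beta\}.
\]
The sets $H_\beta$ are the \emph{blocks} of the tower. For limit $\alpha$, its \emph{level} and \emph{marked level} at $\alpha$ are
\begin{align*}
\cS_\alpha&=(H_{<\alpha},\in,\langle H_\beta:\beta<\alpha\rangle,\langle\Gamma_{\beta,\gamma}:\beta\le\gamma<\alpha\rangle),\\
\cS^B_\alpha&=(H_{<\alpha},\in,\langle H_\beta:\beta<\alpha\rangle,B\cap H_{<\alpha}).
\end{align*}
For limit ordinals $\beta<\alpha$ we also need the result of merging the first $\beta$ blocks:
\[
\Gamma_{<\beta,\gamma}=\bigcup_{\beta'<\beta}\Gamma_{\beta',\gamma},\qquad
\cS_{\beta,\alpha}=(H_{<\alpha},\in,\langle(H_{\beta+\gamma},\Gamma_{<\beta,\beta+\gamma}):\beta+\gamma<\alpha\rangle).
\]
We record three observations.
\begin{enumerate}
\item[(T1)] By Fact \ref{ub}, $(\HC,\in,B)\prec(H_\beta,\in,B)\prec(H_\gamma,\in,B)$ for $\beta\le\gamma$. In particular $\cS_\alpha$ does not depend on the choice of $B$.
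\item[(T2)] Finite changes to $G$ do not alter these structures. By homogeneity, statements about them with parameters in $V[G\rest\nu]$ are decided in $V[G\rest\nu]$.
\item[(T3)] Deleting the first $\beta$ blocks leaves the tower with base $\lambda_\beta$. The sequence of deleted blocks belongs to $V[G\rest\lambda_\beta]$ and to $H_\beta$.
\end{enumerate}

Consider either the sequence $\langle\cS^B_\alpha\rangle_\alpha$ or, for fixed $\beta$, the sequence $\langle\cS_{\beta,\alpha}\rangle_\alpha$. Each term is an element of the later ones, definable there from an ordinal. Call a set \emph{OD from $p$} in the sequence if it is an element of some term that is definable there from $p$ and ordinals. By (T2), a real that is OD from some $p\in H_\gamma$ lies in $H_\gamma$, and the sets hereditarily OD from members of $H_\gamma$ form a definable class of $V[G\rest\lambda_{\gamma+1}]$. The usual argument for $\HOD$ now shows that the following are models of $ZF$, and that the last two have definable wellorders.
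\begin{itemize}
\item $K=K_\eta$ is the class of sets hereditarily OD from members of $H_0$ in $\langle\cS^B_\alpha\rangle_\alpha$.
\item $W$ is the class of sets hereditarily OD in $\langle\cS^B_\alpha\rangle_\alpha$.
\item For a sequence of ordinals $a\in H_\beta$, $M(\beta,a)$ is the class of sets hereditarily OD from $a$ in $\langle\cS_{\beta,\alpha}\rangle_\alpha$.
\end{itemize}
We have $\HC^K=H_0$, and in $K$ every set is a surjective image of $\mu\times\R$ for some ordinal $\mu$. Since any two enumerations are definable from one another and a real, $K$ does not depend on $B$.

\subsection{Basic properties of towers}

\begin{definition}
A \emph{host} is a tuple $(\fN,\theta,\rho,T,T')$ such that
\begin{enumerate}
\item $\fN$ is a transitive model of $ZFC$ closed under $\omega$-sequences,
\item in $\fN$, $\theta$ is inaccessible, $\rho<\theta$, and $T,T'\in V_\theta$ are trees that project to complements after forcing with $\Col(\omega,\rho)$,
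\item $p[T]$ is an enumeration of $\Gamma$.
\end{enumerate}
A countable transitive $N$ is \emph{realizable} if for some host there is an elementary $\pi:N\to V_\theta^{\fN}$ with $\rho,T,T'$ in its range.
\end{definition}

We define the towers of a realizable $N$ as above, using $\pi^{-1}(T)$ to interpret the enumeration. We keep only the levels $\alpha$ for which $\lambda_\alpha$ exists and is at most $\pi^{-1}(\rho)$. Since $\pi$ embeds $\pi^{-1}(T)$ and $\pi^{-1}(T')$ into $T$ and $T'$, these towers interpret the enumeration correctly whenever the generic lies in $V$.

\begin{lemma}[Comparison]\label{comparison}
Let $N$ and $N'$ be realizable, with enumerations $B$ and $B'$. Let $g\subseteq\Col(\omega,{<}\eta)$ be $N$-generic, let $g'\subseteq\Col(\omega,{<}\eta')$ be $N'$-generic, and let $y\in\HC^{N[g]}\cap\HC^{N'[g']}$. Suppose that over $N[g]$ the tower with base $\eta$ has a first level $\cS_\alpha$ satisfying $\psi[y]$, and that over $N'[g']$ the tower with base $\eta'$ has a first level $\cS'_{\alpha'}$ satisfying $\psi[y]$. Then these two levels satisfy the same formulas about $y$. If $B=B'$, the same holds for marked levels.
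\end{lemma}

\begin{proof}
We iterate both models until their towers coincide. On the $N$ side we build, for countable $\iota$,
\begin{itemize}
\item countable transitive models $N_\iota$, with $N_0=N$, and commuting elementary maps $i_{\gamma\iota}:N_\gamma\to N_\iota$,
\item elementary maps $\pi_\iota:N_\iota\to V_\theta^{\fN}$ with $\pi_0=\pi$ and $\pi_\iota\circ i_{\gamma\iota}=\pi_\gamma$,
\item $N_\iota$-generics $G_\iota\subseteq\Col(\omega,{<}\nu_\iota)$ extending $g$, where $\nu_\iota$ is computed in $N_\iota$.
\end{itemize}
For $\gamma<\iota$ we require that $i_{\gamma\iota}$ have critical point above $\nu_\gamma$, and that $G_\iota\rest\nu_\gamma$ differ finitely from $G_\gamma$. Then $\nu_\gamma$ is the same in $N_\iota$ as in $N_\gamma$, and $N_\iota[G_\iota\rest\nu_\gamma]$ has the same reals as $N_\gamma[G_\gamma]$. The $N'$ side is built in the same way. We stop at the first stage $\iota=\omega\cdot\beta$ with $\beta\ge i_{0\iota}(\alpha)$ or $\beta\ge i'_{0\iota}(\alpha')$.

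To pass from $\iota$ to $\iota+1$, choose a real $z$ that codes every real $x$ of $N_\iota[G_\iota]\cup N'_\iota[G'_\iota]$, together with reals $x',x''$ such that $B'_{x'}=B_x$ and $B_{x''}=B'_x$. On each side, apply Fact \ref{absorb} to $z$ at the next Woodin cardinal. We can do this inside the host, which contains $\pi_\iota$ because it is closed under $\omega$-sequences.

At a limit $\iota$ take direct limits. The limit is wellfounded because it embeds into $V_\theta^{\fN}$. We obtain $G_\iota$ in $\omega$ steps, meeting the dense sets of $N_\iota$ in turn. Suppose $G_\iota\rest\nu_\gamma$ has been fixed as a finite variant of $G_\gamma$, and $D$ is the next dense set. By genericity there is $q\in D$ with $q\rest\nu_\gamma\in G_\iota\rest\nu_\gamma$. Choose $\gamma'\in(\gamma,\iota)$ with $q\in\Col(\omega,{<}\nu_{\gamma'})$, and on $[\nu_\gamma,\nu_{\gamma'})$ use $G_{\gamma'}$, changed to agree with $q$. We choose the ordinals $\gamma'$ cofinal in $\iota$.

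The process stops at a countable stage. Otherwise, each nonzero countable $\iota$ with $\iota=\omega\cdot\iota$ is below $i_{0\iota}(\alpha)$, and so equals $i_{\gamma\iota}(\xi)$ for some $\gamma<\iota$ and $\xi\in N_\gamma$. By Fodor's lemma two such ordinals $\iota<\iota'$ have the same pair $(\gamma,\xi)$. Then $i_{\iota\iota'}(\iota)=\iota'$, although the critical point of $i_{\iota\iota'}$ is above $\nu_\iota\ge\iota$.

Let $\iota=\omega\cdot\beta$ be the last stage. The images of $\alpha$ and $\alpha'$ are limit ordinals and do not decrease from stage to stage, so $\beta$ is the smaller of $i_{0\iota}(\alpha)$ and $i'_{0\iota}(\alpha')$. Our choice of the reals $z$ ensures that the two sides have the same blocks $H_\gamma$ for $\gamma<\beta$, and that $\{B_x:x\in H_\gamma\}=\{B'_x:x\in H_\gamma\}$. So they have the same level at $\beta$, and the same marked level if $B=B'$.

The iteration maps extend to $N[g]$ and $N'[g']$ and fix $y$. By elementarity the common level satisfies $\psi[y]$, and then by minimality $\beta$ is the image of both $\alpha$ and $\alpha'$. Elementarity now gives the conclusion.
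\end{proof}

\begin{lemma}\label{basis}
Let $Y\in K$ be a set of reals and let $\chi$ be a sentence true in $(H_0,\in,B,Y)$. Then $\chi$ is true in $(\HC,\in,B,Y_0)$ for some ${<}\lambda_1$-uB set $Y_0$.
\end{lemma}

\begin{proof}
Fix a formula that defines $Y$ over a marked level from ordinals and a real of $H_0$. Take the least $\alpha$, and then the least tuple of ordinals, such that for some real $z\in H_0$ this formula defines over $\cS^B_\alpha$ a set $Y_z\subseteq\R\cap H_0$ for which $\chi$ holds. Let $Z=\{(z,y):z\in\R\cap H_0,\ y\in Y_z\}$, viewed as a set of reals. Then $\cS^B_\alpha$ is the first marked level satisfying a certain sentence $\psi$, and $Z$ is defined over it by a formula $\varphi$ without parameters.

Choose a host $(V_{\theta'},\theta,\rho,T,T')$ with $p[T]=B$ and $\rho>\lambda_\alpha$. Let $U$ be the tree that searches for a real $w$ together with
\begin{itemize}
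\item a countable $N$ and an elementary $\pi:N\to V_\theta$ with $\eta,\rho,T,T'$ in its range,
\item an ordinal $\nu\in N$ with $\eta\le\pi(\nu)<\lambda_1$, and an $N$-generic $g\subseteq\Col(\omega,{<}\nu)$ with $w\in N[g]$,
\end{itemize}
such that over $N[g]$, $\varphi[w]$ holds at the first marked level satisfying $\psi$ of the tower with base $\nu$. Define $U'$ in the same way from $\neg\varphi$. By Lemma \ref{comparison}, $p[U]\cap p[U']=\emptyset$, and by absoluteness this remains true in generic extensions.

Let $\eta\le\nu<\lambda_1$ and let $w$ be a real of $V[G\rest\nu]$. Changing the base from $\eta$ to $\nu$ does not change the blocks. In $V[G\rest(\nu+1)]$, take a countable elementary substructure of $V_\theta$ containing $\rho,T,T'$, a name for $w$, and every ordinal $\le\nu$. Its collapse, with $g=G\rest\nu$, shows that $w\in p[U]$ if $w\in Z$, and $w\in p[U']$ otherwise.

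Thus $Z$ is the canonical extension of the ${<}\lambda_1$-uB set $Z_0=p[U]^V$. By Fact \ref{ub}, $(\HC,\in,B,Z_0)\prec(H_0,\in,B,Z)$. So some section of $Z_0$ is as required.
\end{proof}

\begin{lemma}\label{woodins}
$K$ satisfies $AD+DC$. The models $W$ and $M(\beta,a)$ each have a proper class of Woodin cardinals.
\end{lemma}

\begin{proof}
By Lemma \ref{basis}, a counterexample to $AD$ or to $DC_\R$ in $K$ would give a ${<}\lambda_1$-uB counterexample in $V$. There is none. Since every set in $K$ is an image of some $\mu\times\R$, $DC$ follows from $DC_\R$.

Let $M$ be $W$ or $M(\beta,a)$, and let $\gamma$ be any ordinal, with $\gamma\ge\beta$ in the second case. Let $K'\supseteq M$ be defined like $M$, but allowing all members of $H_\gamma$ as parameters. By (T3), the structures used to define $K'$ are definable from a parameter in $H_\gamma$ in the marked tower with base $\lambda_\gamma$. So $K'\subseteq K_{\lambda_\gamma}$. These two models have the same reals, so $K'$ satisfies $AD+DC_\R$, and therefore $DC$.

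Let $X\in M$ be a set of ordinals coding $V_\mu^M$, where $\mu>\Theta^{K'}+\omega$. Each rank initial segment of $K'$ is OD in the sequence that defines $M$. Hence $V_\mu^M\subseteq\HOD_X^{K'}\subseteq M$. By Fact \ref{hod}, $\Theta_X^{K'}$ is Woodin in $M$, and it is at least $\omega_1^{K'}=\lambda_{\gamma+1}$.
\end{proof}

\subsection{The construction}

A \emph{word} is a function from an ordinal into $\{0,1,2\}$. Its \emph{cuts} are its initial segments that end in $2$. For a set $C$ and a word $c$, put
\[
C(c)=\{s\in\lh(c)^{<\omega}:(c,s)\in C\}.
\]
We write $\Gamma_{<\beta}$ for $\{B_x:x\in\R\cap H_{<\beta}\}$. Membership in these sets is tested using $\Gamma_{<\beta,\gamma}$ for any large enough $\gamma$.

\begin{definition}\label{construction}
Let $c_0\in\HC^{V[G\rest\eta]}$ be a word. The \emph{construction from $c_0$} produces words $c_\iota$ and ordinals $\beta_\iota$, with $\beta_0=0$. If $\iota$ is not a limit, put $c_{\iota+1}=c_\iota\cat2$ and $\beta_{\iota+1}=\beta_\iota+1$.

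If $\iota$ is a limit, let $a=c_\iota$ be the union of the earlier words, let $\beta=\beta_\iota$ be the supremum of the earlier ordinals, and let $\kappa=\lh(a)$.
\begin{itemize}
\item A set $X\subseteq\kappa^{<\omega}$ is \emph{traced} by $C\in\Gamma_{<\beta}$ if $C(c)=X\cap\lh(c)^{<\omega}$ for all sufficiently long cuts $c$ of $a$.
\item A word is \emph{typical} if it belongs to every $C\in\Gamma_{<\beta}$ that contains all sufficiently long cuts of $a$.
\end{itemize}
Look for the least $\alpha$, and then the first definition over $\cS_{\beta,\alpha}$ from $a$ and ordinals, of an element $u$ such that
\begin{enumerate}
\item $u$ is a subset of $\kappa^{<\omega}$ that is not traced by any member of $\Gamma_{<\beta}$, or
\item $u$ is a sequence of $0$'s and $1$'s and $a\cat u\cat2$ is not typical.
\end{enumerate}
In case 1 the construction \emph{fails}, with \emph{output} $u$. In case 2 put $c_{\iota+1}=a\cat u\cat2$ and $\beta_{\iota+1}=\alpha$. If there is no such $u$, the construction \emph{succeeds} at $\iota$.
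\end{definition}

By induction, $c_\iota\in H_{\beta_\iota}$, and $c_\iota\in H_{<\beta_\iota}$ if $\iota$ is a successor. If $c_0$ is empty, the cuts of $a$ are the earlier words of successor index. We need two further properties.
\begin{enumerate}
\item[(C1)] The part of the construction that uses only levels below $\alpha$ is uniformly definable over $\cS_\alpha$ from $c_0$. So ``the construction from $c_0$ fails'' and ``it fails and $s$ belongs to its output'' are expressed by formulas in the levels.
\item[(C2)] If $\iota$ is a successor, the rest of the construction is the construction from $c_\iota$ in the tower with base $\lambda_{\beta_\iota}$. Indeed, at a later limit step neither $\Gamma_{<\beta}$ nor $\cS_{\beta,\alpha}$ changes when the first $\beta_\iota$ blocks are deleted.
\end{enumerate}

\begin{lemma}\label{halts}
The construction from the empty word either fails or succeeds.
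\end{lemma}

\begin{proof}
Suppose it continues through all the ordinals. By (T2) its words and ordinals form a class of $V$. For a real $x\in H_{<\beta_\iota}$, let $f(x,\iota)$ be the least successor $\iota'>\iota$ with $c_{\iota'}\notin B_x$, if there is one. For fixed $\iota$ these values are bounded, by Replacement in $V[G\rest\lambda_{\beta_\iota}]$, and by homogeneity the least bound is computed in $V$.

Let $\iota$ be a limit ordinal closed under these bounds. If $C\in\Gamma_{<\beta_\iota}$ contains all sufficiently long cuts of $c_\iota$, then it contains every later word of successor index, and in particular $c_{\iota+1}$. So $c_{\iota+1}$ is typical, contrary to its definition.
\end{proof}

\begin{lemma}\label{strong}
If the construction succeeds at $\iota$, then $\kappa=\lh(c_\iota)$ is a strong cardinal in $M=M(\beta_\iota,c_\iota)$.
\end{lemma}

\begin{proof}
Write $a=c_\iota$ and $\beta=\beta_\iota$. Let $u\in M$ be any sequence of $0$'s and $1$'s, and put $b=a\cat u\cat2$ and $\ell=\lh(b)$. We find in $M$ an extender with critical point $\kappa$ whose ultrapower is wellfounded, contains $u$, and sends $\kappa$ to at least $\ell$. This suffices, since $u$ may code any rank initial segment of $M$.

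Success means that $b$ is typical and that every $X\subseteq\kappa^{<\omega}$ in $M$ is traced. Fix $\gamma\ge\beta$ with $b\in H_\gamma$. By (T1), $\Gamma_{<\beta}$ is closed under definability with parameters in $H_{<\beta}$, and these include the ordinals below $\kappa$. Since $b$ is typical, we get the following principle.
\begin{quote}
$(*)$ Let $C_1,\dots,C_n$ trace $X_1,\dots,X_n$. Suppose a formula with parameters below $\kappa$ holds in $H_\gamma$ of $c$ and the sets $X_k\cap\lh(c)^{<\omega}$, for all sufficiently long cuts $c$ of $a$. Then it holds of $b$ and the sets $C_k(b)$.
\end{quote}
For $X\subseteq\kappa^{<\omega}$ in $M$, put $X^b=C(b)$, where $C$ traces $X$. By $(*)$ the choice of $C$ does not matter. The map $X\mapsto X^b$ is definable from $a$, $b$ and its domain over a large $\cS_{\beta,\alpha}$, so it belongs to $M$. For $s\in\ell^n$ let
\[
E_s=\{X\subseteq\kappa^n:X\in M\text{ and }s\in X^b\}.
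\]
By $(*)$, the map $X\mapsto X^b$ sends $\kappa^n$ to $\ell^n$. It respects Boolean operations, the addition and permutation of coordinates, and the relations $=$ and $<$ between coordinates. So the $E_s$ form a coherent system of ultrafilters in $M$. Let $j:M\to M'$ be its ultrapower, and write $[s,f]$ for the elements of $M'$.

We check that $[\langle\xi\rangle,\id]=\xi$ for $\xi<\ell$. Suppose $f:\kappa^n\to\Ord$ and $[s,f]<[\langle\xi\rangle,\id]$. Let
\[
X=\{v\cat\langle\nu\rangle:f(v)<\nu\},\qquad
Y=\{v\cat\langle\nu,\mu\rangle:f(v)=\mu<\nu\}.
\]
For every cut $c$, each member of $X\cap\lh(c)^{<\omega}$ has an extension in $Y\cap\lh(c)^{<\omega}$. As $s\cat\langle\xi\rangle\in X^b$, $(*)$ gives $\mu<\xi$ with $s\cat\langle\xi,\mu\rangle\in Y^b$. That is, $[s,f]=[\langle\mu\rangle,\id]$. The claim follows by induction on $\xi$.

For $\nu<\kappa$ we have $\{\langle\nu\rangle\}^b=\{\langle\nu\rangle\}$, so $j(\nu)=\nu$. Also $j(\kappa)\ge\ell>\kappa$. Hence $\kappa$ is the critical point. Applying $(*)$ to the sets $\{\langle\nu\rangle:a(\nu)=k\}$ for $k<3$ gives $j(a)\rest\ell=b$.

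Finally, suppose $M'$ is illfounded. Then $M$ contains a descending sequence $\langle[s_n,f_n]:n<\omega\rangle$, and we may assume that each $s_{n+1}$ properly extends $s_n$. Let $X$ be the set of $v\in\kappa^{<\omega}$ such that
\[
f_{n+1}(v\rest\lh(s_{n+1}))\in f_n(v\rest\lh(s_n))\quad\text{whenever }\lh(s_{n+1})\le\lh(v).
\]
This is a wellfounded tree, so by $(*)$ the tree $X^b$ is wellfounded. But every $s_n$ belongs to $X^b$, a contradiction. So $M'$ is wellfounded, and $u\in M'$ because $b\in M'$.
\end{proof}

\subsection{Certified models}\label{certified}

It remains to deal with failure. To use saturation we must describe a failing construction in terms of uB sets alone. We therefore run the construction over $K$, which has small elementary substructures coded by sets of reals. From now on assume $CH$.

\begin{definition}
A \emph{certificate} is a tuple $(\fN,\theta,\rho,T,T')$ such that
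\begin{enumerate}
\item $\fN$ is a transitive model of $ZF+DC$ that is closed under $\omega$-sequences and is a surjective image of $\R$,
\item over $\fN$, $\Col(\omega_1,\R)$ forces $ZFC$ and clause 2 of the definition of a host,
\item $T,T'\in\fN$ and $p[T]$ is an enumeration of $\Gamma$.
\end{enumerate}
A \emph{code} for it is its elementary diagram, pulled back along a surjection from $\R$. It \emph{certifies} $\bar N[\bar h]$ if $\bar N$ is countable and transitive, some elementary $\pi:\bar N\to V_\theta^{\fN}$ has $\rho,T,T'$ in its range, and $\bar h$ is $\bar N$-generic for $\Col(\omega_1,\R)^{\bar N}$.
\end{definition}

Certified models are realizable. Indeed, $\bigcup\bar h$ is a condition in $\Col(\omega_1,\R)$. This forcing is countably closed and $|\fN|=\omega_1$, so the condition lies in an $\fN$-generic $h\in V$. Then $\fN[h]$ is closed under $\omega$-sequences, so it gives a host, and $\pi$ extends to $\bar N[\bar h]\to V_\theta^{\fN[h]}$.

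Call a certificate \emph{bad} if it is forced over $\fN$ that the construction from the empty word, in the tower with base $0$, is seen to fail at a level $\alpha$ with $\lambda_\alpha\le\rho$.

\begin{lemma}\label{dichotomy}
Either the conclusion of Theorem \ref{main} holds, or some bad certificate has a uB code.
\end{lemma}

\begin{proof}
Choose the base $\eta$ so that every ${<}\eta$-uB set is uB, and form $K$ and $W$. Let $h$ be $K$-generic for $\Col(\omega_1,\R)^K$. Then $K[h]$ satisfies $ZFC$ and $\HC^{K[h]}=H_0$. Put $\Gamma^K=\Gamma_{0,0}$.

\medskip
\noindent\textit{Claim 1.} $K[h]$ has a proper class of Woodin cardinals.
\medskip

By Lemma \ref{woodins} it is enough to show that $K[h]$ is a set generic extension of $W$. We use Fact \ref{cover}. A function $f$ from an ordinal into $\Ord$ in $K[h]$ has a name $\dot f_z\in K$ that is OD from a real $z$. Keep the definition and its ordinal parameters fixed and let $z$ vary. Let $F(\xi)$ be the set of ordinals that some condition forces to be the value at $\xi$ of some $\dot f_{z'}$. Then $F\in W$ and $f(\xi)\in F(\xi)$. In $K$ each $F(\xi)$ is a surjective image of $\R$, so it has order type less than $\Theta^K$. This proves Claim 1.

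\medskip
\noindent\textit{Claim 2.} For each $\rho$ there are trees $T,T'\in K$ with $p[T]\cap H_0=B\cap H_0$ that project to complements after forcing over $K[h]$ with $\Col(\omega,\rho)$.
\medskip

Take $\gamma$ so large that $\mathcal P(\rho\times\R)^K$ is countable in $H_\gamma$. Let $T$ and $T'$ be the trees of our definable scales on $B$ and its complement, computed in $H_\gamma$. They belong to $K$, and $p[T]\cup p[T']$ contains all reals of $H_\gamma$. Both trees are countable in $H_{\gamma+1}$, where by (T1) the scales still have the limit property. So in $H_{\gamma+1}$ we have $p[T]\subseteq B$ and $p[T']\cap B=\emptyset$. By absoluteness the projections are disjoint in every model.

Every condition of $\Col(\omega_1,\R)*\Col(\omega,\rho)$ lies in a $K$-generic filter in $H_\gamma$, and the reals of the resulting extension are in $H_\gamma$. So it is forced that the two projections cover the reals. This proves Claim 2.

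\medskip
By Claim 2 and (T1), $\Gamma^K$ is a closed pointclass in $K[h]$, enumerated by $B\cap H_0$. By Claim 1, the three previous subsections apply in $K[h]$. Run the construction there from the empty word, with base $0$. By Lemma \ref{halts} it succeeds or fails.

Suppose it succeeds. Lemmas \ref{woodins} and \ref{strong} give a model $M$ with a proper class of Woodin cardinals and a strong cardinal. All the forcings involved are homogeneous, so $M$ and its wellorder are definable in $K$ from $\Gamma^K$ and ordinals. Moreover, $K$ and $\Gamma^K$ are independent of $B$ and of finite changes to $G$. So $M$ and its wellorder are definable in $V$ from $\Gamma$ and ordinals. This is the conclusion of Theorem \ref{main}.

Suppose it fails, and that the failure is seen at level $\alpha$. Let $\rho$ be larger than $\lambda_\alpha$ as computed in $K[h]$, and take $T,T'$ as in Claim 2. Let $\theta<\theta'$ be inaccessible in $K[h]$, with $\rho,T,T'\in V_\theta$. By homogeneity, these facts are forced by the trivial condition.

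Working in $K$, we find an elementary substructure of $V_{\theta'}$ that contains $\theta,\rho,T,T'$, is closed under $\omega$-sequences, and is a surjective image of $\R$. Fix a surjection $e:\mu\times\R\to V_{\theta'}$, and write $[X]=e[X\times\R]$ for $X\subseteq\mu$. Start with a finite $X$ such that $\theta,\rho,T,T'\in[X]$. Given $X$, add to it
\begin{itemize}
\item for each true existential statement with parameters in $[X]$, the least $\xi$ such that $[\{\xi\}]$ contains a witness,
\item for each $\omega$-sequence from $[X]$, the least $\xi$ such that $[\{\xi\}]$ contains it.
\end{itemize}
By countable choice, a surjection from $\R$ onto $X$ canonically gives one onto the enlarged set. Repeat this $\omega_1$ times, taking unions at limits. Codes for countable ordinals give canonical surjections at the limit stages, including the last. The final $[X]$ is as required.

Let $Y\in K$ code the transitive collapse of this substructure. Then $(H_0,\in,B,Y)$ satisfies ``$Y$ codes a bad certificate whose enumeration is $B$''. This is a first order statement, because wellfoundedness and closure under $\omega$-sequences are expressed by quantifying over sequences of reals. By Lemma \ref{basis} and the choice of $\eta$, it holds in $V$ of some uB set.
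\end{proof}

\begin{lemma}\label{nobad}
If $\Gamma$ is saturated, then no bad certificate has a uB code.
\end{lemma}

\begin{proof}
Suppose $Y$ is a uB code for a bad certificate, whose enumeration we may take to be $B$. Let $\Delta$ be a closed pointclass containing $Y$ and $B$. Let $F$ be the set of pairs $(c,s)$, with $c$ a countable word and $s\in\lh(c)^{<\omega}$, for which there are
\begin{itemize}
\item a model $N$ certified by some certificate that has a code in $\Delta$,
\item an ordinal $\eta\in N$ and an $N$-generic $g\subseteq\Col(\omega,{<}\eta)$ with $c\in\HC^{N[g]}$,
\end{itemize}
such that over $N[g]$, in the tower with base $\eta$, the construction from $c$ fails and $s$ belongs to its output. This definition quantifies only over $\HC$ and $\Delta$, and it mentions $\Gamma$ but no particular enumeration. By saturation $F\in\Gamma$. Say $F=B_x$.

Let $N$ be a model certified by the given bad certificate, with $x\in N$, and choose in $V$ a generic $G$ for its tower with base $0$. The construction from the empty word fails there, say at step $\iota$ with output $X$. Let $c=c_{\iota'}$ be any cut of $c_\iota$, and put $\eta=\lambda_{\beta_{\iota'}}$. By (C2), over $N[G\rest\eta]$ the construction from $c$ with base $\eta$ fails with the same output $X$.

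By (C1) and Lemma \ref{comparison}, every other certified model in which the construction from $c$ fails gives an output that agrees with $X$ on $\lh(c)^{<\omega}$. Therefore $F(c)=X\cap\lh(c)^{<\omega}$. Since $x\in H_0$ and the tower of $N$ interprets $B$ correctly, $X$ is traced by a member of $\Gamma_{<\beta_\iota}$. This contradicts the definition of the output.
\end{proof}

Lemmas \ref{dichotomy} and \ref{nobad} together prove Theorem \ref{main}.

\section{Wilson's question}

As in \cite{Sar}, the derived model at a limit $\lambda$ of Woodin cardinals is $D(\lambda)=L(\R^*,Hom^*)$. Here $G\subseteq\Col(\omega,{<}\lambda)$ is generic, $\R^*$ is the set of reals of $\HC^*$, and $Hom^*$ consists of the extensions $C^*\subseteq\R^*$ of the sets $C$ that are ${<}\lambda$-uB in some $V[G\rest\nu]$ with $\nu<\lambda$. A class is stationary if it meets every definable club class. Let $S$ be the class of limits $\lambda$ of Woodin cardinals such that $D(\lambda)\models AD^++\theta_0<\Theta$.

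\begin{question}[Wilson]\label{question}
If $S$ is stationary, must some inner model have a proper class of Woodin cardinals and a strong cardinal?
\end{question}

\begin{theorem}[Sargsyan \cite{Sar}]\label{wilson}
Suppose $S$ is stationary. Then there is a transitive model $M$ of $ZFC$ with $\Ord\subseteq M\subseteq V$ that has a proper class of Woodin cardinals and a strong cardinal.
\end{theorem}

\begin{proof}
Let $\lambda\in S$. The class $Hom^*$ is a Wadge initial segment of $D(\lambda)$, so it is ordinal definable there. If each of its members were ordinal definable from a real, the same would hold of every set in $D(\lambda)$, and we would have $\Theta=\theta_0$. So there is a least $\nu(\lambda)<\lambda$ such that $V[G\rest\nu(\lambda)]$ contains a ${<}\lambda$-uB set $C$ with the following property:
\[
C^*\text{ is not ordinal definable from a real in }D(\lambda).\tag{$\dagger$}
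\]
By homogeneity $\nu(\lambda)$ does not depend on $G$. Since $S$ is stationary, $\nu(\lambda)$ takes a single value on a proper class of $\lambda\in S$. Let $\nu$ be an inaccessible cardinal above that value, and let $g\subseteq\Col(\omega,{<}\nu)$ be generic. Then $V[g]$ satisfies $CH$ and has a proper class of Woodin cardinals.

Work in $V[g]$. Fix $\lambda>\nu$ in the proper class just found, so large that every ${<}\lambda$-uB set is uB. Then some uB set $C$ satisfies $(\dagger)$. Closed pointclasses are Wadge initial segments, so they are wellordered by inclusion. Let $\Gamma$ be the least one that contains such a $C$. Note that $\Gamma$ is ordinal definable.

\medskip
\noindent\textit{Claim.} $\Gamma$ is saturated.
\medskip

Let $\Delta\supseteq\Gamma$ be closed, and let $F$ be definable without parameters in $(\HC,\Delta;\in,\Gamma)$. Then $F$ is definable over $\HC$ from enumerations of $\Gamma$ and $\Delta$, so it is uB. By Fact \ref{ub}, $F^*$ has the same definition in $(\HC^*,\Delta^*;\in,\Gamma^*)$, where $\Gamma^*$ and $\Delta^*$ consist of the sections of the extended enumerations. These classes are closed under complements and continuous preimages. So they are Wadge initial segments of $D(\lambda)$, and are ordinal definable there. Hence $F^*$ is ordinal definable in $D(\lambda)$.

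By $(\dagger)$, $C^*$ is not Wadge reducible to the complement of $F^*$. By Wadge's lemma $F^*\le_W C^*$, and by Fact \ref{ub} again $F\le_W C$. So $F\in\Gamma$, which proves the claim.

\medskip
Theorem \ref{main} now gives a model $M$ with the required large cardinals that is definable in $V[g]$ from ordinals and contained in $\HOD^{V[g]}$. The collapse is homogeneous, so $M$ is a definable inner model of $V$.
\end{proof}

\begin{corollary}[Sargsyan \cite{Sar}]
The following theories are equiconsistent.
\begin{enumerate}
\item $ZFC$ together with the scheme asserting that $S$ is stationary.
\item $ZFC+{}$``there are a strong cardinal and a proper class of Woodin cardinals''.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{wilson} gives one direction. For the other, Woodin proved that $D(\lambda)\models AD^++\theta_0<\Theta$ whenever $\lambda$ is a limit of Woodin cardinals above a strong cardinal (see \cite{DMT}). Under the second theory, $S$ therefore contains a club class.
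\end{proof}

\end{document}
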